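\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title{On the ends of groups: H\"older type and semistability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65; secondary 20E08, 30L10, 57M07}

\begin{abstract}
We show that the spaces of ends of all infinitely-ended finitely generated groups are bi-H\"older equivalent. This answers a question of Cornulier in the negative and corrects a positive answer given in the literature. We determine the optimal exponents: the H\"older distortion of the space of ends relative to the standard Cantor set is $1+h/v$, where $v$ is the growth rate of the group and, in the accessible case, $h$ is the largest growth rate of a one-ended factor.

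We also show that the semistability conjecture becomes false if cocompactness is weakened to finite covolume. Every inverse sequence of finitely presented groups is the fundamental pro-group at infinity of a uniformly simply connected complex of bounded degree, on which a locally finite group acts properly with finite covolume.
\end{abstract}
\maketitle

\section{Introduction}

Since Freudenthal and Hopf, it is known that the space of ends of a finitely generated group is one of four topological spaces. One would like to know whether the symmetry of a group also controls the finer structures that live at infinity. We consider two of them: the metric on the space of ends, and the fundamental group of an end. For the first we obtain a complete answer. For the second the central problem is the semistability conjecture. \emph{We do not settle it}; we prove that its analogue for non-uniform lattices fails. A reader who knows the subject can go from Definition \ref{d_holder} to \S\ref{i_metric} and \S\ref{i_semi}.

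\subsection{Background}

Let $X$ be a connected, locally finite graph with a base vertex $o$, and let $\E(X)$ be its space of ends. For distinct ends $\omega,\omega'$, let $D(\omega,\omega')$ be the least radius of a ball around $o$ that separates them. Then $d=\exp(-D)$ is an ultrametric on $\E(X)$.

\begin{defn}\label{d_holder}
Let $\alpha,\beta>0$. A bijection $f:(E,d)\to(E',\delta)$ between bounded metric spaces is {\bf $(\alpha,\beta)$-bi-H\"older} if there is $C\ge 1$ such that
\[C^{-1}d(x,y)^\beta\le \delta(f(x),f(y))\le C\,d(x,y)^\alpha\qquad\text{for all }x,y\in E.\]
The spaces are {\bf bi-H\"older equivalent} if such a bijection exists for some $\alpha,\beta$.

The {\bf standard Cantor set} $\K$ is $\{0,1\}^\N$, where two sequences whose longest common prefix has length $j$ are at distance $\delta=2^{-j}$. The {\bf H\"older distortion} of $E$ is the infimum of $\beta/\alpha$ over all $(\alpha,\beta)$-bi-H\"older bijections $E\to\K$.
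\end{defn}

Quasi-isometries induce bi-H\"older bijections between spaces of ends, and so do sublinear bilipschitz equivalences \cite{CoSBE}. Hence the H\"older type of the space of ends of a finitely generated group does not depend on the generating set. Cornulier \cite[\S 1.6]{Co} asked whether it distinguishes any two infinitely-ended groups.

The closest earlier work is by Dussaule and Yang \cite{DY}. They proved that the Hausdorff dimension of the space of ends of an infinitely-ended group is the growth rate of the group. For accessible groups, they also proved that this space is doubling if and only if the group is virtually free. In the doubling case it is quasisymmetric to $\K$ by the David--Semmes theorem \cite{DS}, and hence bi-H\"older equivalent to $\K$.

From the doubling theorem, the arXiv version of \cite{DY} derives a positive answer to Cornulier's question, on the ground that doubling is a bi-H\"older invariant. This invariance holds when $\alpha=\beta$. It fails for Definition \ref{d_holder}, which is the definition used in \cite{DY}, and is the one needed for independence of the generating set.

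\begin{rem}
On $\prod_{k\ge0}\{0,1\}^{2^k}$, set $d=2^{-2^k}$ for two sequences that first differ in the $k$-th factor. This space is not doubling, since a closed ball of radius $2^{-2^k}$ contains $2^{2^k}$ points at mutual distance $2^{-2^k}$. Yet concatenation is a bijection onto $\K$ with $d^2\le\delta\le 2d$. See \cite{HMM} for other comparisons between the bi-H\"older and quasisymmetric conditions.
\end{rem}

\subsection{Results on the space of ends}\label{i_metric}

The answer to the question is in fact negative, with no accessibility assumption.

\begin{thm}[\S\ref{s_code}]\label{t_unique}
The space of ends of every infinitely-ended finitely generated group is bi-H\"older equivalent to the standard Cantor set. The same holds for every connected, locally finite, vertex-transitive graph with infinitely many ends.
\end{thm}

The second statement covers infinitely-ended, compactly generated locally compact groups, since they are quasi-isometric to such graphs \cite{Ab74}. The dimension and doubling theorems of \cite{DY} are not affected.

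Although the H\"older type carries no information, the exponents do. Let $X$ be a Cayley graph, or more generally a connected, locally finite, vertex-transitive graph, and assume that it is infinite. Write $|x|$ for the distance from $o$ to $x$, and $b(n)$ for the number of vertices in a ball of radius $n$.

\begin{defn}
An {\bf $n$-branch} is an infinite connected component $U$ of the subgraph spanned by $\{x:|x|\ge n\}$. Its {\bf entrance} is $\partial U=\{x\in U:|x|=n\}$. Let $s(n)$ be the largest cardinal of the entrance of an $n$-branch, and set
\[v=\lim_n\frac{\log b(n)}{n},\qquad h=\lim_n\frac{\log s(n)}{n}.\]
We call $v$ the {\bf growth rate} and $h$ the {\bf entrance rate} of $X$.
\end{defn}

The second limit exists by Lemma \ref{l_entrance}, and $0\le h\le v$.

\begin{thm}[\S\ref{s_code} and \S\ref{s_sharp}]\label{t_exp}
Let $X$ be a Cayley graph of an infinitely-ended finitely generated group.
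\begin{enumerate}
\item\label{exp1} If $0<\alpha<v$ and $\beta>\max(v,\alpha+h)$, then there is an $(\alpha,\beta)$-bi-H\"older bijection $\E(X)\to\K$.
\item\label{exp2} If there is an $(\alpha,\beta)$-bi-H\"older bijection $\E(X)\to\K$, then $\alpha\le v$ and $\beta\ge\max(v,\alpha+h)$.
\end{enumerate}
In particular, the H\"older distortion of $\E(X)$ equals $1+h/v$, and is at most $2$.
\end{thm}

The bound $2$ is optimal (Remark \ref{r_two}). Recall that a finitely generated group is {\bf accessible} if it is the fundamental group of a finite graph of groups with finite edge groups and with vertex groups that are finite or 1-ended. We call the 1-ended vertex groups its {\bf factors}. Finitely presented groups are accessible \cite{Du}. For a subgroup $A$, set
\[v_A=\limsup_n\frac1n\log\#\{a\in A:|a|\le n\},\]
where the length is that of the ambient group.

\begin{thm}[\S\ref{s_access}]\label{t_access}
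Let $G$ be an infinitely-ended accessible group, with any finite generating set. Then $h$ is the maximum of $v_A$ over the factors $A$ of $G$, and is $0$ if there is no factor. The space of ends has H\"older distortion $1$ if and only if all factors have subexponential growth.
\end{thm}

For instance, the space of ends of $\Z^2\ast\Z$ has distortion $1$, although it is not doubling. If $\Z^2$ is replaced by a closed hyperbolic surface group, the distortion is greater than $1$ for every generating set.

\subsection{Results on the fundamental group at infinity}\label{i_semi}

Let $Y$ be a 1-ended, locally finite simplicial complex. Choose connected subcomplexes $N_0\supset N_1\supset\cdots$ with empty intersection, each containing all but finitely many simplices. With base points along a proper ray, the groups $\pi_1(N_n)$ form an inverse sequence, the {\bf fundamental pro-group at infinity}. The complex is {\bf semistable} if, for each $n$, the image of $\pi_1(N_m)$ in $\pi_1(N_n)$ is the same for all large $m$. This does not depend on the choices; see \cite{Ge}.

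The semistability conjecture asserts that a simply connected $Y$ is semistable as soon as a discrete group $\Gamma$ acts on it properly and cocompactly. In that situation $H^2(\Gamma,\Z\Gamma)$ is isomorphic to
\[H^1_\infty(Y)=\varinjlim H^1(N_n,\Z),\]
and the conjecture would imply that this group is free abelian \cite{GM}. The conjecture is known for many classes of groups, such as hyperbolic groups and one-relator groups; Mihalik's manual \cite{Mi} gives a survey.

Much of \cite{Co} concerns the exceptional behavior of the ends of locally finite groups. Such a group also breaks semistability, once cocompactness is relaxed. The {\bf covolume} of a simplicial action with finite stabilizers is $\sum 1/\#\Gamma_x$, summed over representatives of the vertex orbits. A connected complex is {\bf uniformly simply connected} if for every $r$ there is $R$ such that every edge loop of length at most $r$ is null-homotopic in its $R$-neighborhood. A simply connected complex with a proper cocompact action has this property, and has bounded degree.

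\begin{thm}[\S\ref{s_real}]\label{t_real}
Let $G_1\leftarrow G_2\leftarrow\cdots$ be any inverse sequence of finitely presented groups. There is a 1-ended simplicial 2-complex $Y$ of bounded degree such that:
\begin{enumerate}
\item $Y$ is uniformly simply connected;
\item the group $\bigoplus_\N\Z/2\Z$ acts properly on $Y$ with finite covolume;
\item along a suitable ray, the fundamental pro-group at infinity of $Y$ is pro-isomorphic to $(G_n)$.
\end{enumerate}
\end{thm}

Hopf's theorem on the number of ends holds for unimodular random graphs, that is, it only needs the mass transport principle \cite[\S 6]{AL}. The same cannot be true of semistability.

\begin{cor}\label{c_real}
Every countable torsion-free abelian group is isomorphic to $H^1_\infty(Y)$ for some 1-ended, uniformly simply connected 2-complex $Y$ of bounded degree that carries a unimodular random root. In particular, such a complex need not be semistable.
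\end{cor}

\subsection{Some open questions}

For accessible groups, Theorem \ref{t_access} shows that having distortion $1$ does not depend on the generating set.

\begin{que}
Is this also true for inaccessible groups?
\end{que}

The complexes of Theorem \ref{t_real} are built from pieces of unbounded size. The following case lies between them and the semistability conjecture.

\begin{que}
Is a 1-ended, simply connected, locally finite complex semistable when its full automorphism group, possibly non-discrete, acts cocompactly?
\end{que}

\section{Preliminaries}\label{s_prelim}

In \S\S\ref{s_prelim}--\ref{s_sharp}, $X$ is a connected, locally finite, vertex-transitive graph with infinitely many ends. We write $d_X$ for its distance, $B(x,n)$ for closed balls, and $B(n)=B(o,n)$.

The only $0$-branch is $X$, with entrance $\{o\}$. Ends correspond to decreasing sequences $(U_n)$ in which $U_n$ is an $n$-branch, and every branch occurs in such a sequence. Two ends lie in the same $n$-branch if and only if $D(\omega,\omega')\ge n$.

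\begin{lem}\label{l_entrance}
Let $U$ be an $n$-branch and let $U_1,\dots,U_p$ be the $(n+k)$-branches contained in $U$. Then
\[\sum_i\#\partial U_i\le b(k)\,\#\partial U,\qquad\text{and}\qquad \#\partial U_i\le s(k)\,\#\partial U\quad\text{for all }i.\]
In particular $s(n+k)\le s(n)s(k)$, so the limit defining $h$ exists.
\end{lem}
\begin{proof}
Following a geodesic back to $o$, we see that every vertex of $\partial U_i$ is at distance exactly $k$ from some $x\in\partial U$. This gives the first inequality.

Now fix $i$ and $x\in\partial U$. All vertices of $U_i$ are at distance at least $k$ from $x$. So $U_i$ lies in a single $k$-branch of $X$ for the base vertex $x$. The vertices of $U_i$ at distance exactly $k$ from $x$ belong to the entrance of that branch. By transitivity there are at most $s(k)$ of them. Summing over $x$ gives the second inequality.
\end{proof}

The next two lemmas are a quantitative form of Hopf's argument \cite{Ho}. Fix $r\ge1$ such that $X\sm B(r)$ has at least three infinite components. A {\bf wing} at a vertex $x$ is an infinite component of $X\sm B(x,r)$ that does not contain $o$. There are at least two wings at every vertex. Let $W(x)$ be the union of $B(x,r)$ and all wings at $x$. It is connected.

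\begin{lem}\label{l_wing}
Every $y\in W(x)$ satisfies $|y|\ge|x|-r$. If $d_X(x,x')>2r$ and $|x'|\le|x|$, then $B(x',r)$ is disjoint from $W(x)$.
\end{lem}
\begin{proof}
If $y$ is in a wing at $x$, a geodesic from $o$ to $y$ meets $B(x,r)$. Hence
\[|y|\ge |x|+d_X(x,y)-2r.\]
As $d_X(x,y)>r$, this proves the first claim for wings; it is clear for $B(x,r)$. The same inequality shows that $x'$ lies in no wing at $x$. The ball $B(x',r)$ is connected and misses $B(x,r)$, so it misses the wings too.
\end{proof}

\begin{lem}\label{l_many}
Let $M(L)$ be the minimum, over all $n$ and all $n$-branches $U$, of the number of $(n+L)$-branches contained in $U$.
\begin{enumerate}
\item\label{many1} We have $M(L)\ge 2^{\lfloor L/(2r+1)\rfloor}$. In particular $v>0$.
\item\label{many2} If $X$ is a Cayley graph, there is $c>0$ such that $M(L)\ge c\,b(L)$ for all $L$.
\end{enumerate}
\end{lem}
\begin{proof}
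Let $U$ be an $n$-branch. Suppose that $x_1,\dots,x_k\in U$ are at mutual distance greater than $2r$ and satisfy
\begin{equation}\label{e_range}
n+r\le|x_1|\le\dots\le|x_k|<n+L-r.
\end{equation}
We claim that $U$ contains at least $k+1$ distinct $(n+L)$-branches.

By Lemma \ref{l_wing}, $W(x_i)$ lies in $U$ and misses $B(x_j,r)$ for $j<i$. So it lies in one infinite component of $U\sm\bigcup_{j<i}B(x_j,r)$. Removing $B(x_i,r)$ leaves at least two infinite components in its place. By induction, $U\sm\bigcup_{j\le k}B(x_j,r)$ has at least $k+1$ infinite components. All the removed balls lie in $B(n+L-1)$, so each of these components contains an $(n+L)$-branch. This proves the claim.

Taking $k=1$ and $|x_1|=n+r$ gives $M(2r+1)\ge2$. Iterating gives (\ref{many1}), and $v>0$ because $M(L)\le b(L)$.

Now let $X$ be a Cayley graph of $G$. The action of an infinitely-ended finitely generated group on its space of ends has dense orbits (Abels \cite{Ab77}; see also \cite[\S 1.2]{Mi}). Let $V$ be an infinite component of $X\sm B(r)$. By compactness, finitely many left translates of $V$ contain all ends between them. They then cover all but finitely many elements of $G$, and after adding a few more translates they cover $G$. Hence there are $p$ and $C$ with $\#(V\cap B(L+C))\ge b(L)/p$ for all $L$.

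There are finitely many components $V$, and $b$ is submultiplicative. So there is $c'>0$ such that, for large $L$, every wing at every vertex $x$ has at least $c'b(L)$ vertices within distance $L-3r-1$ of $x$.

Apply this to some $x\in U$ with $|x|=n+2r$. By Lemma \ref{l_wing}, these vertices $y$ lie in $U$ and satisfy $n+r\le|y|<n+L-r$. We can select at least $c'b(L)/b(2r)$ of them at mutual distance greater than $2r$, and order them as in (\ref{e_range}). The claim gives (\ref{many2}) for large $L$. Decreasing $c$ takes care of the other values.
\end{proof}

\section{Coding the ends: proof of Theorems \ref{t_unique} and \ref{t_exp}(\ref{exp1})}\label{s_code}

We encode branches by binary words. As in Shannon's code, the length of a word is governed by a weight, which is here the cardinal of the entrance. We also need a lower bound on the lengths, and the code must leave no sequence unused.

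A finite family of binary words is a {\bf complete prefix code} if the corresponding cylinders partition $\K$. By Kraft's lemma, such a code with lengths $\ell_1,\dots,\ell_p$ exists whenever $\sum 2^{-\ell_i}=1$ \cite[Chapter 5]{CT}.

\begin{lem}\label{l_kraft}
Let $m\ge1$ and $p\ge2^m$. Let $\lambda_1,\dots,\lambda_p\ge m$ be integers with $\sum2^{-\lambda_i}\le1$. Then there is a complete prefix code with lengths $\ell_i$ satisfying $m\le\ell_i\le\lambda_i$.
\end{lem}
\begin{proof}
Among the integer families with $m\le\ell_i\le\lambda_i$ and $\sum2^{-\ell_i}\le1$, choose one that minimizes $\sum\ell_i$. Suppose that $\sum2^{-\ell_i}<1$. Since $p\ge 2^m$, the largest length $\ell_j$ exceeds $m$. The number $1-\sum2^{-\ell_i}$ is a positive multiple of $2^{-\ell_j}$. So $\ell_j$ can be lowered by one, contradicting minimality.
\end{proof}

\begin{prop}\label{p_code}
Suppose that $0<\alpha<\liminf_L\frac1L\log M(L)$ and $\beta>\max(v,\alpha+h)$. Then there is an $(\alpha,\beta)$-bi-H\"older bijection $\E(X)\to\K$.
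\end{prop}
\begin{proof}
Choose $L$ so large that $m=\lceil\alpha L/\log2\rceil$ satisfies
\begin{equation}\label{e_L}
2^m\le M(L),\qquad 2^ms(L)\le e^{\beta L},\qquad 2b(L)\le e^{\beta L}.
\end{equation}
Let $U$ be a $kL$-branch and let $U_1,\dots,U_p$ be the $(k+1)L$-branches in $U$, so that $p\ge2^m$. Set
\[\lambda_i=\max\left(m,\left\lceil\log_2\frac{b(L)\,\#\partial U}{\#\partial U_i}\right\rceil\right).\]
The first inequality of Lemma \ref{l_entrance} gives $\sum2^{-\lambda_i}\le1$. Let $u_1,\dots,u_p$ be a complete prefix code given by Lemma \ref{l_kraft}, with lengths $\ell_i$. By the second inequality of Lemma \ref{l_entrance} and by (\ref{e_L}),
\begin{equation}\label{e_step}
2^{\ell_i}\,\frac{\#\partial U_i}{\#\partial U}\le\max\big(2^ms(L),\,2b(L)\big)\le e^{\beta L}.
\end{equation}

Define words inductively: $w(X)$ is empty, and $w(U_i)=w(U)u_i$. A single length $\ell_i$ can be very large, but the ratios in (\ref{e_step}) telescope along a chain of branches. Write $\ell(U)$ for the length of $w(U)$. Since $\#\partial X=1$, every $kL$-branch $U$ satisfies
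\begin{equation}\label{e_length}
e^{\alpha kL}\le 2^{mk}\le 2^{\ell(U)}\le 2^{\ell(U)}\,\#\partial U\le e^{\beta kL}.
\end{equation}

For an end $\omega$, let $f(\omega)\in\K$ be the sequence that has $w(U)$ as a prefix for every $k$, where $U$ is the $kL$-branch of $\omega$. The cylinders of the words $w(U_i)$ partition the cylinder of $w(U)$, and the lengths tend to infinity. Hence $f$ is a bijection.

Let $\omega\ne\omega'$ and $kL\le D(\omega,\omega')<(k+1)L$. The longest common prefix of $f(\omega)$ and $f(\omega')$ contains the word of their common $kL$-branch. It is shorter than the word of the $(k+1)L$-branch of $\omega$. By (\ref{e_length}),
\[e^{-\beta L}d(\omega,\omega')^\beta\le e^{-\beta(k+1)L}\le\delta(f(\omega),f(\omega'))\le e^{-\alpha kL}\le e^{\alpha L}d(\omega,\omega')^\alpha.\qedhere\]
\end{proof}

The lower limit in Proposition \ref{p_code} is positive by Lemma \ref{l_many}(\ref{many1}). This proves Theorem \ref{t_unique}. For a Cayley graph it equals $v$ by Lemma \ref{l_many}(\ref{many2}). This proves Theorem \ref{t_exp}(\ref{exp1}).

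\section{Theorem \ref{t_exp}: the exponents are optimal}\label{s_sharp}

Let $X$ be a Cayley graph and let $f:\E(X)\to\K$ be $(\alpha,\beta)$-bi-H\"older with constant $C$. Give $\K$ the uniform product measure. A subset of diameter at most $T>0$ lies in a cylinder of measure at most $T$. If, in addition, its points are at mutual distance at least $t$, then it has at most $\max(1,2T/t)$ points.

There are at most $b(n)$ distinct $n$-branches. The ends of each one are mapped into a set of diameter at most $Ce^{-\alpha n}$. Thus $1\le Cb(n)e^{-\alpha n}$ for all $n$, and $\alpha\le v$.

By Lemma \ref{l_many}(\ref{many2}), there are at least $c\,b(n)$ ends lying in distinct $n$-branches. Their images are at mutual distance at least $C^{-1}e^{-\beta n}$. Thus $c\,b(n)\le2Ce^{\beta n}$, and $\beta\ge v$.

Finally, let $n\ge r$ and let $U$ be an $n$-branch with $\#\partial U=s(n)$. Choose $x_1,\dots,x_k\in\partial U$ at mutual distance greater than $2r$, with $k\ge s(n)/b(2r)$. For each $i$, choose an end $\omega_i$ in a wing at $x_i$.

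The set $U\cup\bigcup_iW(x_i)$ is connected. By Lemma \ref{l_wing} it lies in one $(n-r)$-branch, so $D(\omega_i,\omega_j)\ge n-r$. For $i\ne j$, the same lemma shows that the connected set $W(x_i)$ misses $B(x_j,r)$, and that its point $x_i$ is not in $W(x_j)$. So $B(x_j,r)$ separates $\omega_i$ from $\omega_j$, and $D(\omega_i,\omega_j)\le n+r$. Counting the points $f(\omega_i)$, we get
\[\frac{s(n)}{b(2r)}\le k\le 2C^2e^{\beta(n+r)-\alpha(n-r)}.\]
Hence $h\le\beta-\alpha$, which completes the proof of (\ref{exp2}).

By (\ref{exp2}), we always have $\beta/\alpha\ge1+h/\alpha\ge1+h/v$. By (\ref{exp1}), we can let $\alpha$ tend to $v$ and $\beta$ tend to $v+h$. So the distortion is $1+h/v$.\qed

\section{Accessible groups: proof of Theorem \ref{t_access}}\label{s_access}

Let $X$ be the Cayley graph of $G$, with $o=1$. Let $T$ be the minimal invariant subtree of the Bass--Serre tree of the decomposition. Its infinite vertex stabilizers are the conjugates of the factors. Fix a vertex $t_0$ of $T$ and set $\pi(g)=gt_0$. The letter $C$ denotes various constants independent of $n$.

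For a vertex or edge $\tau$ of $T$, let $X_\tau$ be the set of endpoints of those edges $\{g,g'\}$ of $X$ for which the segment $[\pi(g),\pi(g')]$ contains $\tau$. There are finitely many orbits of edges in $X$, so $X_\tau$ is a finite union of orbits of the stabilizer $G_\tau$. It is nonempty by minimality. In particular, for edges $e$, the sets $X_e$ are finite, of diameter at most $C$. A path in $X$ whose endpoints project to different sides of $e$ must meet $X_e$.

If a path leaves $X_t$ and comes back, then it leaves and returns through the same set $X_e$, for some edge $e$ at $t$. Replacing such excursions by bounded jumps shows that $G_t$ is finitely generated and undistorted. So a factor $A$ has exponential growth if and only if $v_A>0$, and the second assertion of the theorem follows from the first.

\smallskip
\noindent\emph{Upper bound.} Let $U$ be an $n$-branch. Let $t$ be the vertex closest to $t_0$ in the subtree spanned by $\pi(U)$. We claim that every $y\in\partial U$ is within distance $C$ of $X_t\cap B(n)$.

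This is clear if $\pi(y)=t$. Otherwise let $e$ be the first edge of $[t,\pi(y)]$. Since $U$ is connected and projects to both sides of $e$, it meets $X_e$. So $|z|\ge n-C$ for all $z\in X_e$. A geodesic from $o$ to $y$ also meets $X_e\subset X_t$, necessarily within distance $C$ of $y$. This proves the claim.

Next, $X_t\cap B(n)$ lies in a ball of radius $n+C$ centered at a point $z_0\in X_t$. If $t=t_0$, take $z_0=o$. Otherwise take $z_0\in X_{e_0}$, where $e_0$ is the last edge of $[t_0,t]$. Indeed, each point of $X_t$ is equal or adjacent to a point projecting beyond $e_0$, and a geodesic from $o$ to that point meets $X_{e_0}$.

Up to translation there are finitely many possibilities for the pair $(t,z_0)$. Hence $\#\partial U\le C\,\#(A\cap B(n+C))$, where $A$ is one of finitely many vertex groups. This gives $h\le\max_Av_A$, and $h=0$ if all vertex groups are finite.

\smallskip
\noindent\emph{Lower bound.} Let $A$ be a factor of exponential growth, and fix a Cayley graph of $A$. Each of its edges corresponds to a path of length at most $C$ in $X$. Since $A$ is 1-ended, all but finitely many elements of $A$ lie in a single $n$-branch $U$.

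The finite set $F=A\sm U$ contains $A\cap B(n-1)$. An edge of the Cayley graph of $A$ leaving $F$ gives a short path in $X$ that meets $\partial U$. So at most $Cs(n)$ edges leave $F$.

The inequality of Coulhon and Saloff-Coste \cite{CS} says, for a group of exponential growth, that at least $c\,\#F/\log(2\#F)$ edges leave any nonempty finite set $F$, for some fixed $c>0$. Since $\#(A\cap B(n-1))\le e^{Cn}$, we obtain
\[s(n)\ge \frac{\#(A\cap B(n-1))}{Cn}\]
for large $n$. Hence $h\ge v_A$.\qed

\begin{rem}\label{r_two}
Let $A$ be a 1-ended group with word length $|\cdot|_A$ and growth rate $v_0>0$. Generate $G=A\ast\Z/2\Z$ by the ball of radius $k$ in $A$ and the generator of $\Z/2\Z$. Then $h=kv_0$ by Theorem \ref{t_access}. By normal forms, the growth series of $G$ converges at $z>0$ as soon as
\[z\sum_{a\ne1}z^{\lceil|a|_A/k\rceil}<1.\]
For $z=e^{-k(v_0+\varepsilon)}$ the sum is bounded independently of $k$, so this holds for large $k$. Thus $v\le k(v_0+\varepsilon)$, and the distortion tends to $2$ as $k\to\infty$.
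\end{rem}

\section{Theorem \ref{t_real}: every pro-group occurs}\label{s_real}

The complex is modelled on the horoball of a 3-regular tree, which is the usual cusp of a non-uniform tree lattice \cite{BL}. Each vertex of the horoball is replaced by a 2-complex that plays the role of a pair of pants.

\subsection{The pieces}

For a finite set $S=\{s_1,\dots,s_k\}$, let $\Lambda(S)$ be the graph made of a path $p_0\dots p_k$ with a 3-cycle attached at each $p_i$, $i\ge1$. It is based at $p_0$. We identify its fundamental group with the free group $F(S)$: the letter $s_i$ is the loop that goes to $p_i$, runs around the cycle, and returns.

\begin{lem}\label{l_piece}
There is an absolute constant $\Delta$ with the following property. Let $G$ and $H$ be finitely presented groups with finite generating sets $S$ and $S^+$, and let $\varphi:H\to G$ be a homomorphism. Then there is a finite connected simplicial 2-complex $P$ of degree at most $\Delta$, with three disjoint full subcomplexes: two {\bf legs} $\Lambda',\Lambda''\cong\Lambda(S)$ and a {\bf waist} $\Lambda^+\cong\Lambda(S^+)$. They satisfy:
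\begin{enumerate}
\item\label{piece1} a simplicial involution $\sigma$ of $P$ exchanges the legs, respecting their identifications with $\Lambda(S)$, and fixes the waist pointwise;
\item\label{piece2} the quotient of $\pi_1(P)$ by the normal closure of $\pi_1(\Lambda'')$ is $G$; the map induced by $\Lambda'$ is the natural surjection $F(S)\to G$, and the map induced by $\Lambda^+$ is the composite $F(S^+)\to H\to G$.
\end{enumerate}
In particular, the two legs normally generate $\pi_1(P)$.
\end{lem}
\begin{proof}
Choose a finite presentation $\langle Q\sqcup S^+\mid R\rangle$ of $G$ in which $S\subset Q$, each $s\in S^+$ represents $\varphi(s)$, and all relators have length $1$, $2$ or $3$. This is achieved by adding generators for prefixes of relators. Add two copies $S',S''$ of $S$, and the relations
\begin{equation}\label{e_pants}
s=s's'',\qquad s=s''s'\qquad(s\in S).
\end{equation}

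Form a graph $\Theta$ by joining a new vertex $*$ to the base vertices of $\Lambda(Q)$, $\Lambda(S^+)$, $\Lambda(S')$ and $\Lambda(S'')$. Let $\sigma$ exchange the last two graphs and fix the rest. Each relator is an edge loop at $*$ that visits every vertex a bounded number of times. The involution fixes the loops coming from $R$ and exchanges the two loops in (\ref{e_pants}).

Number the $\sigma$-orbits of relators from $1$ to $q-1$. Let $P$ be $\Theta\times[0,q]$, with a disc attached at height $i$ along each loop of the $i$-th orbit. The legs are $\Lambda(S')\times\{0\}$ and $\Lambda(S'')\times\{0\}$. The waist is $\Lambda(S^+)\times\{q\}$.

To triangulate $P$, cut each square into four triangles around its center. For a disc attached along the loop $y_1\dots y_k$, add a cycle of new vertices $u_1\dots u_k$ and the triangles $u_iy_iy_{i+1}$ and $u_iu_{i+1}y_{i+1}$, with indices modulo $k$. Then fill the new cycle with a zigzag triangulation. The degrees are bounded by an absolute constant. Using the same pattern on paired discs, $\sigma$ extends to $P$, which gives (\ref{piece1}).

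The group $\pi_1(P)$ is given by the enlarged presentation. Killing $S''$ reduces (\ref{e_pants}) to $s=s'$, which gives (\ref{piece2}).
\end{proof}

\subsection{The complex and the action}

Add $G_0=\{1\}$ to the sequence, with generating set $S_0=\emptyset$. Choose finite generating sets $S_n$ of the other groups. Let $P_n$ be a piece for $G_{n+1}\to G_n$, and let $\#P_n$ be its number of simplices.

Inserting identity maps does not change the pro-isomorphism class, and allows us to assume that
\begin{equation}\label{e_small}
\#P_n=O(n).
\end{equation}
Indeed, at each group we can repeat one fixed piece for the identity map, until the index exceeds the sizes of the next two pieces to be used: the one for the next bonding map, and the one for the identity of the next group.

We now define finite complexes $Z_n$, each with a subcomplex $\Lambda(S_n)$ called its {\bf top}. Each carries an action of $\Gamma_n=(\Z/2\Z)^n$ that fixes the top pointwise. Let $Z_0$ be a point. To form $Z_{n+1}$, glue two copies of $Z_n$ along their tops to the legs of $P_n$. The new top is the waist of $P_n$. Let $\Gamma_n$ act on both copies at once, and trivially on $P_n$. Let the last generator of $\Gamma_{n+1}$ exchange the two copies and act on $P_n$ by $\sigma$. These actions commute, and fix the new top.

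By Lemma \ref{l_piece} and van Kampen's theorem, each $Z_n$ is simply connected. Identify $Z_n$ with the copy attached to the first leg. Then $\Gamma=\bigcup\Gamma_n$ acts on $Z=\bigcup Z_n$. The complex $Z$ has degree at most $2\Delta$.

For $m\ge n$, an element of $\Gamma_{m+1}\sm\Gamma_m$ moves $Z_m$ off itself. So points of $Z_n$ have stabilizer contained in $\Gamma_n$, and the action is proper. Every orbit meets some $P_n$, and $\Gamma_n$ fixes $P_n$ pointwise.

\begin{lem}\label{l_pro}
The complex $Z$ is 1-ended, with fundamental pro-group at infinity $(G_n)$.
\end{lem}
\begin{proof}
Let $C_j$ be the union of $P_j$ with the copy of $Z_j$ attached to its second leg. By Lemma \ref{l_piece}(\ref{piece2}), $\pi_1(C_j)=G_j$. The intersection $C_j\cap C_{j+1}$ is the connected graph $\Lambda(S_{j+1})$, and $C_i\cap C_j$ is empty when $|i-j|>1$.

The subcomplexes $N_n=\bigcup_{j\ge n}C_j$ are connected, have empty intersection, and satisfy $Z=Z_n\cup N_n$. So $Z$ is 1-ended. Take the base ray that crosses each $P_j$ from the base vertex of the first leg to that of the waist, along $\{*\}\times[0,q]$.

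Consider the diagram $G_j\leftarrow F(S_{j+1})\to G_{j+1}$. The right arrow is onto, and the left arrow is its composite with the bonding map. So the pushout is $G_j$. By van Kampen's theorem and downward induction on $n$, the inclusion of $C_n$ in $C_n\cup\dots\cup C_m$ induces an isomorphism on fundamental groups. Letting $m\to\infty$ gives $\pi_1(N_n)=G_n$, and the inclusion $N_{n+1}\subset N_n$ induces the bonding map.
\end{proof}

\subsection{Uniform simple connectivity}

A short loop in $P_n$ may only bound discs that reach all the way down to the translates of $Z_0$. We remedy this by subdividing the higher pieces more and more finely.

The {\bf level} of a vertex of $Z$ is the least $n$ such that it lies in a translate of $Z_n$. The vertices of $P_n$ have level $n$ or $n+1$. For a simplex $\tau$, set $k(\tau)=\lfloor n/4\rfloor$, where $n$ is the least level of its vertices.

Cut each edge $e$ into $2^{k(e)}$ equal segments. Cut each triangle $\tau$ into $4^{k(\tau)}$ congruent triangles by lines parallel to its sides. At most one side $e$ of $\tau$ has $k(e)\ne k(\tau)$, and then $k(e)=k(\tau)+1$. In that case, bisect each small triangle that has a side on $e$. The result is a $\Gamma$-invariant subdivision $Y$ of $Z$, of bounded degree.

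The subdivided piece $P_n$ has $O(2^{n/2}\#P_n)$ vertices, each fixed by a group of order at least $2^n$. By (\ref{e_small}), the covolume of $\Gamma$ on $Y$ is at most a constant times $\sum_n(n+1)2^{-n/2}$, so it is finite. In view of Lemma \ref{l_pro}, the next lemma completes the proof of Theorem \ref{t_real}.

\begin{lem}
The complex $Y$ is uniformly simply connected.
\end{lem}
\begin{proof}
Give $Z$ the length metric $\rho$ in which all simplices are equilateral of side $1$. For $t\le 1/100$, a $\rho$-ball of radius $t$ contracts inside the concentric ball of radius $21t$. To see this, distinguish three cases. If its center is within $10t$ of a vertex, use the ball of radius $11t$ around that vertex, which is a cone. Otherwise, if its center is within $t$ of a point of an edge, use the ball of radius $2t$ around that point, which consists of half-discs glued along a segment. In the remaining case the ball is a flat disc.

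Fix $r\ge1$. Let $\gamma$ be an edge loop of $Y$ of length at most $r$, based at a point $x$ of a simplex $\tau$ of $Z$. Put $k=k(\tau)$. On the unit $\rho$-ball around $x$, the function $k(\cdot)$ differs from $k$ by at most an absolute constant. So in this ball the edges of $Y$ have $\rho$-length comparable to $2^{-k}$. The triangles of $Y$ have only two similarity types.

It follows that there are an absolute constant $C$ and a number $k_0=k_0(r)$ for which the following holds whenever $k\ge k_0$. The loop $\gamma$ lies in the $\rho$-ball of radius $Cr2^{-k}$ around $x$. It contracts in the ball of radius $21Cr2^{-k}$. The simplices of $Y$ meeting this last ball are at combinatorial distance $O(r)$ from $x$.

If $k<k_0$, then $\gamma$ only visits translates of pieces $P_j$ with $j<J$, for some $J$ depending only on $r$. Their union is the disjoint union of the translates of $Z_J$. So $\gamma$ lies in one such translate, which is simply connected and has a number of vertices depending only on $r$.
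\end{proof}

\begin{proof}[Proof of Corollary \ref{c_real}]
Write the given group as an increasing union of finitely generated free abelian groups $A_n$. Apply Theorem \ref{t_real} to the dual sequence $G_n=\mathrm{Hom}(A_n,\Z)$. Then $H^1_\infty(Y)=\varinjlim\mathrm{Hom}(G_n,\Z)=\bigcup A_n$. For $\Z[1/2]$ we obtain the sequence of groups $\Z$ with bonding maps multiplication by $2$, so $Y$ is not semistable.

Choose the root among representatives $x$ of the vertex orbits, with probability proportional to $1/\#\Gamma_x$. For a $\Gamma$-invariant function $F\ge0$ on pairs of vertices,
\[\sum_{x}\frac1{\#\Gamma_x}\sum_yF(x,y)=\sum_{(x,y)}\frac{F(x,y)}{\#(\Gamma_x\cap\Gamma_y)},\]
where the right-hand sum runs over orbits of pairs. That sum is unchanged when the two arguments of $F$ are exchanged. This is the mass transport principle.
\end{proof}

\end{document}
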